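# Universal gluing and minimal subshifts for smooth sequences over $\{1,16n\}$

Claude

*Autonomous unpublished manuscript*

**Abstract**

*We study the sequences over a two-letter alphabet $\{1,q\}$ whose iterated run-length encodings all stay in this alphabet. For $q=16n$ we construct a continuum of pairwise disjoint, linearly recurrent subshifts of such sequences. When $n$ is odd, we follow the returns to cylinder sets in one of these subshifts and prove the Universal Gluing Conjecture: any two smooth words occur, in a prescribed order, in a common smooth word. For the same alphabets we obtain a smooth sequence in which both letters have frequency $1/2$.*

## 1. Introduction.

### *1.1. Definitions and motivations.*

Fix an even integer $q\ge2$ and consider the alphabet $\{1,q\}$. We write $a=1$ and $b=q$ when these integers are used as letters. A run of $x\in\{a,b\}^{\mathbb Z}$ is a maximal block of equal letters. If every run has length $1$ or $q$, the successive run lengths form a new sequence $Dx\in\{a,b\}^{\mathbb Z}$, indexed from the run containing $x_0$. The sequence $x$ is *smooth* if $D^kx$ is defined for all $k$. The smooth sequences form a subshift $X_q$, that is, a closed shift-invariant set. Their finite factors are the *smooth words*. The best known smooth sequence is the Oldenburger–Kolakoski sequence, which is fixed by $D$ ([O], [Ko]).

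A subshift is minimal if each of its words occurs in each of its points. It is linearly recurrent if there is $L$ such that each of its words of length $N$ occurs in each of its words of length $LN$. It is primitive morphic if it is generated by the image, under a non-erasing morphism, of a fixed point of a primitive substitution.

We are interested in the following problem: given smooth words $u$ and $v$, is there a word $w$ such that $uwv$ is smooth? The assertion that there always is one is the *Universal Gluing Conjecture*. It amounts to the topological transitivity of $X_q$.

Fédou and Fici [FF] posed this problem for $q=2$ and solved the case $u=v$. It belongs to a group of long-standing questions on alphabets made of one odd and one even integer. Keane [Ke] asked whether both letters have frequency $1/2$ in the Oldenburger–Kolakoski sequence, and Dekking [De] conjectured that $X_2$ has a single invariant probability measure. For other alphabets see [S].

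The closest earlier work is that of Mitchell, Walton and Whittaker [MWW]. When $8$ divides $q$, they found infinitely many primitive morphic subshifts in $X_q$, so that $X_q$ is neither minimal nor uniquely ergodic. When $q\equiv8\pmod{16}$, they proved the gluing conjecture. For these $q$ they also proved the *weak Keane conjecture*, which asserts that some smooth sequence has letter frequencies $1/2$. To our knowledge, these were the only alphabets of mixed parity for which either conjecture had been proved. Their minimal subshifts, being morphic, form a countable family.

Here we treat the alphabets $\{1,16n\}$, and obtain two results.

* For every $n\ge1$, the subshift $X_{16n}$ contains a continuum of pairwise disjoint linearly recurrent subshifts. Hence it has a continuum of ergodic measures, and minimal subshifts that are not morphic (Theorem 3.5).
* For every odd $n$, the Universal Gluing Conjecture and the weak Keane conjecture hold over $\{1,16n\}$ (Theorem 4.4 and Corollary 4.5).

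The gluing problem remains open when $32$ divides $q$, and for the classical alphabet $\{1,2\}$.

The plan of lifting a morphic subshift through $D$ until it contains any given smooth words comes from [MWW], where the initial substitution was found by an AI-assisted search. Our main tool is an explicit graph on which run-length decoding acts as a substitution of edges by paths. It provides uncountably many systems of nested towers at once, and it lets us compute by hand the parities of arbitrarily deep returns. Section 2 reduces gluing to these parities, Section 3 builds the towers, and Section 4 contains the computation.

### *1.2. Run-length decoding and phases.*

For a letter $s$, let $\bar s$ be the other letter. For a finite or right-infinite word $w=w_1w_2\cdots$ put
$$\rho_s(w)=s^{w_1}\,\bar s^{\,w_2}\,s^{w_3}\,\bar s^{\,w_4}\cdots .$$
On bi-infinite sequences the same rule gives a right inverse of $D$. Therefore $\rho_s$ maps smooth words to smooth words. The words $\rho_a(w)$ and $\rho_b(w)$ are exchanged by swapping the two letters. If $|w|_s$ is the number of occurrences of $s$ in $w$, then
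$$|\rho_s(w)|\equiv|w|_a\pmod 2. \tag{1}$$

For $\xi=s_1\cdots s_k\in\{a,b\}^k$ set $\rho_\xi=\rho_{s_k}\circ\cdots\circ\rho_{s_1}$. Thus $s_1$ is used first. Let $\xi\cdot w$ be the word obtained from $\xi$ by changing $s_i$ exactly when $\rho_{s_1\cdots s_{i-1}}(w)$ has odd length. Induction on $k$ gives
$$\rho_\xi(uv)=\rho_\xi(u)\,\rho_{\xi\cdot u}(v),\qquad \xi\cdot(uv)=(\xi\cdot u)\cdot v,\qquad (\xi\xi')\cdot w=(\xi\cdot w)\,(\xi'\cdot\rho_\xi(w)). \tag{2}$$

Whether $s_i$ changes depends only on $w$ and on the letters before $s_i$. So $\xi\mapsto\xi\cdot w$ is an automorphism $\psi_k(w)$ of the rooted binary tree of height $k$. With permutations acting on the right, $\psi_k$ is a morphism from $\{a,b\}^*$ onto a finite $2$-group $G_k$. This action is classical in the subject; see [Ch] and [Sh].

### *1.3. Returns and finite groups.*

Let $z$ be a right-infinite word. A *return of depth $N$* of $z$ is a nonempty word $w$ such that $w\,z_0\cdots z_{N-1}$ is a prefix of $z$. In other words, $w$ is read until some return of $z$ to the cylinder given by its first $N$ letters.

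Let $\psi$ be a morphism from $\{a,b\}^*$ to a finite group. The set of values of $\psi$ on the returns of depth $N$ decreases with $N$, so it is eventually constant. We call its final value $R_\psi(z)$.

If $w$ is a return of depth $N$ and $w'$ is a return of depth $|w|+N$, then $w'w$ is a return of depth $N$. Thus $R_\psi(z)$ is a subgroup whenever it is nonempty. By composing with returns of value $1$, we see that each of its elements is the value of arbitrarily long returns of any given depth. The use of return words to study finite group extensions is standard; see for instance [BGNPP].

Put $\pi(w)=(|w|_a,|w|_b)\in(\mathbb Z/2\mathbb Z)^2$. We will use the following form of Burnside's basis theorem ([R], 5.3.2).

**(B)** *If $\psi$ maps $\{a,b\}^*$ onto a finite $2$-group, and $\pi(u),\pi(v)$ generate $(\mathbb Z/2\mathbb Z)^2$, then $\psi(u),\psi(v)$ generate that group.*

Indeed, the image of $(\psi,\pi)$ is a $2$-group with two generators, and its projection onto $(\mathbb Z/2\mathbb Z)^2$ is its Frattini quotient. Elements that generate the Frattini quotient generate the group.

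## 2. A criterion for universal gluing.

In this section $q\ge2$ is any even integer.

**Lemma 2.1** *The group $G_k$ acts transitively on $\{a,b\}^k$.*

**Proof:** We use induction on $k$. The word $a$ changes the first letter. The words $aa$ and $ab$ fix the first letter $s$, and act on the remaining letters as $\rho_s(aa)=s\bar s$ and $\rho_s(ab)=s\bar s^{\,q}$. By (B), these two words generate $G_{k-1}$. ∎

**Lemma 2.2** *Let $v$ be a smooth word. For every large $k$ there is $\eta\in\{a,b\}^k$ such that $v$ is a factor of $\rho_\eta(b)$.*

**Proof:** Fix an occurrence of $v_0=v$ in some $x\in X_q$. Let $v_{i+1}$ be the factor of $D^{i+1}x$ formed by the lengths of the runs of $D^ix$ that meet $v_i$. Then $|v_{i+1}|\le|v_i|$, and $v_i$ is a factor of $\rho_a(v_{i+1})$ or of $\rho_b(v_{i+1})$.

Suppose $|v_{i+1}|=|v_i|\ge4$. Then the inner letters of $v_i$ are runs of length one. So $v_{i+1}$ contains $aa$, and $|v_{i+2}|<|v_{i+1}|$. It follows that $|v_i|\le3$ for all large $i$.

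If $q\ge4$, every word of length at most three occurs in $\rho_{aa}(b)=(ab)^{q/2}$ or in $\rho_{ba}(b)=(a^qb^q)^{q/2}$. If $q=2$, every smooth word of length at most three occurs in $\rho_{baa}(b)=abaabb$ or in $\rho_{bab}(b)=babbaa$. Finally, if $u$ is a factor of $u'$, then $\rho_s(u)$ is a factor of $\rho_a(u')$ or of $\rho_b(u')$. Applying this $i$ times brings us back from $v_i$ to $v$. ∎

**Proposition 2.3** *Suppose that some right-infinite word $z$ has only smooth factors and satisfies $R_\pi(z)=(\mathbb Z/2\mathbb Z)^2$. Then the Universal Gluing Conjecture holds over $\{1,q\}$.*

**Proof:** Let $u,v$ be smooth words, and take $k$ for which Lemma 2.2 applies to both. At every depth, $z$ has two returns whose images under $\pi$ are independent. By (B), $R_{\psi_k}(z)=G_k$.

Runs of $z$ are bounded, so $z$ has a prefix $pb$. Fix $\xi\in\{a,b\}^k$, and let $\eta\in\{a,b\}^k$ be arbitrary. By Lemma 2.1 there are arbitrarily long returns $w$ of depth $|p|+1$ with $\xi\cdot(wp)=\eta$. For each of them, (2) shows that $\rho_\xi(z)$ begins with $\rho_\xi(wp)\rho_\eta(b)$.

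Thus every $\rho_\eta(b)$ occurs infinitely often in $\rho_\xi(z)$, and so do $u$ and $v$. All factors of $\rho_\xi(z)$ are smooth, which proves the claim. ∎

## 3. Minimal subshifts over $\{1,16n\}$.

From now on $q=16n$ with $n\ge1$. Let $\Omega=\{a,b\}^{\mathbb N}$, with indices starting at $0$, and let $\sigma$ be the shift on $\Omega$. Define two bijections of $\Omega$ by
$$T_b(c\,\varepsilon)=\bar c\,\varepsilon,\qquad T_a(a^m\,b\,c\,\varepsilon)=b^m\,a\,\bar c\,\varepsilon,\qquad T_a(a^\infty)=b^\infty, \tag{3}$$
where $c$ is a letter, $m\ge0$ and $\varepsilon\in\Omega$. Both maps change the first letter. For every $r$, the first $r$ letters of the image depend only on the first $r$ letters of the argument. Moreover,
$$T_a(a\varepsilon)=b\,T_a(\varepsilon),\qquad T_a(b\varepsilon)=a\,T_b(\varepsilon). \tag{4}$$
These maps are what the action of Section 1.2 becomes if runs of length $q$ are ignored. We will find a set on which ignoring them causes no error.

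We say that $\varepsilon\in\Omega$ has *index* $j\ge0$ if
$$\varepsilon=d_1d_1\,d_2d_2\cdots d_jd_j\;c\,\bar c\;e\;\theta \tag{5}$$
for some letters $d_1,\dots,d_j,c,e$ and some $\theta\in\Omega$.

**Lemma 3.1** *For fixed $j$ and $\theta$, the $2^{j+2}$ sequences of the form (5) make up one cycle of $T_a$.*

**Proof:** For $j=0$ the cycle is
$$ba\,e\,\theta\mapsto ab\,e\,\theta\mapsto ba\,\bar e\,\theta\mapsto ab\,\bar e\,\theta\mapsto ba\,e\,\theta .$$
The induction step follows from $T_a(bb\,\varepsilon)=aa\,\varepsilon$ and $T_a(aa\,\varepsilon)=bb\,T_a(\varepsilon)$. ∎

For $\varepsilon\in\Omega$, let $\delta(\varepsilon)_i$ be $0$ if $\varepsilon_i=\varepsilon_{i+1}$ and $1$ otherwise. We describe sets of binary sequences by patterns, in which each $\ast$ stands for an arbitrary binary digit. Let $F=(11{\ast})^\infty$, so that $F=11{\ast}F$. Let $\mathcal E$ be the set of $\varepsilon\in\Omega$ such that $\delta(\varepsilon)$ belongs to one of the sets $P_1,\dots,P_7$ below. The last four columns of the table are explained in the next proof.

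| Set | Pattern | Shift | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|---|---|
| $P_1$ | ${\ast}{\ast}F$ | $P_4$ | $P_2$ | $P_2$ | – |
| $P_2$ | ${\ast}{\ast}{\ast}F$ | $P_1$ | $P_4$ | $P_3$ | $P_7$ |
| $P_3$ | $1{\ast}{\ast}{\ast}F$ | $P_2$ | $P_1$ | – | – |
| $P_4$ | ${\ast}{\ast}1{\ast}F$ | $P_2$ | $P_1$ | $P_5$ | – |
| $P_5$ | $1{\ast}{\ast}1{\ast}F$ | $P_4$ | $P_2$ | – | – |
| $P_6$ | ${\ast}1{\ast}{\ast}1{\ast}F$ | $P_5$ | $P_4$ | $P_3$ | $P_7$ |
| $P_7$ | $0{\ast}1{\ast}{\ast}1{\ast}F$ | $P_6$ | – | $P_5$ | – |

Since $F\subseteq P_2$, the set $\mathcal E$ contains every infinite concatenation of the words $aba$ and $bab$.

**Lemma 3.2** *Let $\varepsilon\in\mathcal E$.*

*(i) We have $\sigma\varepsilon\in\mathcal E$.*

*(ii) The sequence $\varepsilon$ has index at most $2$. Hence $T_a^{16}\varepsilon=\varepsilon$, and the points of its $T_a$-cycle differ only in their first seven letters.*

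*(iii) Every $\varepsilon'$ in this cycle satisfies $\sigma^2\varepsilon'\in\mathcal E$.*

**Proof:** Deleting the first symbol of a pattern gives a subset of the set in the column "Shift". For $P_1$ this uses ${\ast}F={\ast}11{\ast}F\subseteq P_4$. This proves (i).

Write $\delta=\delta(\varepsilon)$. The index of $\varepsilon$ is the least $j$ with $\delta_{2j}=1$. Each pattern forces one of $\delta_0,\delta_2,\delta_4$ to be $1$, so (ii) follows from Lemma 3.1. The indices that cannot occur are marked by a dash.

By Lemma 3.1, $\delta(\varepsilon')$ has the pattern $(0{\ast})^j1{\ast}{\ast}\,\sigma^{2j+3}\delta$. So for $j=0,1,2$ the sequence $\delta(\sigma^2\varepsilon')$ has, respectively, the pattern
$${\ast}\,\sigma^3\delta,\qquad 1{\ast}{\ast}\,\sigma^5\delta,\qquad 0{\ast}1{\ast}{\ast}\,\sigma^7\delta .$$
Substituting each of the seven patterns, and using $F=11{\ast}F$, gives a subset of the set shown in the corresponding column. For example, $P_6$ gives ${\ast}{\ast}1{\ast}F$, $1{\ast}{\ast}{\ast}F$ and $0{\ast}1{\ast}{\ast}1{\ast}F$. This proves (iii). ∎

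Consider the directed graph with vertex set $\Omega$ and, for every $\eta\in\Omega$ and every letter $c$, an edge labelled $c$ from $\eta$ to $T_c\eta$. The *tail* of an edge is the sequence $\varepsilon$ left unchanged in (3). Thus it is $\varepsilon$ for the $b$-edge from $c\,\varepsilon$ and for the $a$-edge from $a^mbc\,\varepsilon$. An edge is *admissible* if it has a tail and this tail lies in $\mathcal E$. A path is admissible if all its edges are. A *loop* is a finite path ending at its origin.

If $e$ is an edge from $s\varepsilon$ with label $c$, let $f(e)$ be the path from $\varepsilon$ with label $\rho_s(c)$.

**Lemma 3.3** *If $e$ is an admissible edge from $\eta$ to $\eta'$, then $f(e)$ is an admissible path from $\sigma\eta$ to $\sigma\eta'$. Hence $f$ extends by concatenation to admissible paths. If $P$ is such a path, from $\eta$ to $\eta'$ and with label $w$, then $f^k(P)$ has label $\rho_{\eta_0\cdots\eta_{k-1}}(w)$, and*
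$$(\eta_0\cdots\eta_{k-1})\cdot w=\eta'_0\cdots\eta'_{k-1}.$$

**Proof:** There are three cases.

If $e$ is an $a$-edge, then $f(e)$ is a single edge with the same tail. It ends at $\sigma\eta'$ by (4).

If $e$ is the $b$-edge from $b\varepsilon$, then $f(e)$ is the loop labelled $b^q$ at $\varepsilon$. Its edges have tail $\sigma\varepsilon\in\mathcal E$.

If $e$ is the $b$-edge from $a\varepsilon$, then $f(e)$ is the path labelled $a^q$ from $\varepsilon$. It is a loop by Lemma 3.2(ii), since $16$ divides $q$. Each of its edges has a tail of the form $\sigma^{m+2}\varepsilon'$, with $\varepsilon'$ in the cycle of $\varepsilon$. These tails lie in $\mathcal E$ by Lemma 3.2(i) and (iii).

Every edge changes the first letter of the vertex. Therefore $f(P)$ has label $\rho_{\eta_0}(w)$, and $\eta_0\cdot w=\eta'_0$. The last assertions follow by induction on $k$. ∎

We now build the towers. Let $\mathcal T$ be the set of $\tau\in\{a,b\}^{\mathbb Z}$ such that $\tau_{3i}\tau_{3i+1}\tau_{3i+2}$ belongs to $\{aba,bab\}$ for all $i$, and equals $aba$ for $i\ge0$. Fix $\tau\in\mathcal T$. For $k\ge0$ we use the following notation.

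* The sequence $\tau^{(k)}=\tau_{-k}\tau_{-k+1}\cdots$ belongs to $\mathcal E$.
* The set $E_k$ consists of the admissible edges whose two endpoints agree with $\tau^{(k)}$ outside the first seven letters. It has at most $2^8$ elements.
* The loop $\beta_k$ is the one labelled $bb$ at $\tau^{(k)}$. Its edges lie in $E_k$.

By Lemmas 3.2(ii) and 3.3, $f$ maps each edge of $E_{k+1}$ to a path with edges in $E_k$. One may regard $E_k$ as the $k$-th level of an ordered Bratteli diagram, and the labels of the paths $f^k(e)$, $e\in E_k$, as the names of its towers.

**Lemma 3.4** *(i) The path $f(\beta_{k+1})$ contains $\beta_k$.*

*(ii) If $t\ge17$ and $e\in E_{k+t}$, then $f^t(e)$ contains $\beta_k$.*

*(iii) If $t\ge8$, all the paths $f^t(e)$, $e\in E_{k+t}$, have the same first edge and the same last edge.*

**Proof:** (i) The image of an admissible loop labelled $bb$ at $\eta$ consists of the loops labelled $a^q$ and $b^q$ at $\sigma\eta$, in some order. So it contains the loop labelled $bb$ at $\sigma\eta$.

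(ii) An $a$-edge of $E_{k+t}$ starts at some $a^mbc\,\varepsilon$ with $m\le5$, since it changes only the first seven letters. After $m+1\le6$ applications of $f$ it becomes a $b$-edge.

Next, $\rho_\xi(b)$ contains $bb$ whenever $|\xi|\ge4$. To see this, note that if $b$ occurs at positions of both parities in a word, then both decodings of that word contain $b^q$. In particular, once $bb$ appears it persists. If it has not appeared after three steps, the words obtained were $a^q$, then an alternating word, then $(ba^q)^{q/2}$ or $(a^qb)^{q/2}$. In the last two words $b$ occurs at both parities.

Thus $f^{10}(e)$ contains a loop labelled $bb$. By the proof of (i), seven more applications of $f$ give such a loop at $\tau^{(k+t-17)}$. We conclude by (i).

(iii) The path $f^{t-1}(e)$ begins and ends at $\tau^{(k+1)}$. Let $s$ be the first letter of this vertex. Then $f^t(e)$ begins with the $s$-edge leaving $\tau^{(k)}$ and ends with the $\bar s$-edge entering $\tau^{(k)}$. ∎

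Let
$$U_k=\rho_{\tau_{-k}\cdots\tau_{-1}}(bb)$$
be the label of $f^k(\beta_k)$. These words are smooth, their lengths tend to infinity, and $U_k$ is a factor of $U_{k+1}$. Let $Y_\tau\subseteq X_q$ be the nonempty subshift of the sequences each of whose factors occurs in some $U_k$.

We will use a theorem of Durand ([Du1], [Du2]). Call a morphism *positive* if the image of each letter contains every letter of the target alphabet. Call it *proper* if all these images have the same first letter and the same last letter. A subshift generated by an infinite composition of positive proper morphisms, taken from a finite set, is linearly recurrent. A linearly recurrent subshift is uniquely ergodic.

**Theorem 3.5** *Let $q=16n$ with $n\ge1$. The subshifts $Y_\tau$, $\tau\in\mathcal T$, are minimal and pairwise disjoint, and a continuum of them are linearly recurrent. In particular, $X_q$ has a continuum of ergodic probability measures, and a continuum of uniquely ergodic minimal subshifts that are not generated by morphic sequences.*

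**Proof:** Let $y\in Y_\tau$ and $k\ge0$. For $m\ge k$, the word $U_m$ is the label of the image under $f^k$ of a path in $E_k$. Since $E_k$ is finite, compactness shows that $y$ is, up to a shift, the label of $f^k(Q)$ for some bi-infinite path $Q$ in $E_k$. Applying this at level $k+17$, we see from Lemma 3.4(ii) that $y$ contains $U_k$. So $Y_\tau$ is minimal.

We next show that $y$ determines $\tau$. Fix $j\ge1$, and take $Q$ as above with $k=j+7$. Up to shifts, the label of $f^{k-i}(Q)$ is $D^iy$ for $0\le i\le k$. Take any letter of $D^ky$, and consider the block of $D^{j-1}y$ that it encodes. This block is the label of $f^8(e)$ for an edge $e$ of $Q$. If $\eta$ is the origin of $e$, the block begins with
$$\eta_7=\tau^{(k)}_7=\tau_{-j}.$$
Hence $\tau_{-j}$ can be read from $y$, and the subshifts $Y_\tau$ are disjoint.

It remains to find the linearly recurrent ones. The *type* of an edge is its label together with the first seven letters of its origin. An edge of $E_k$ is determined by its type, and the sequence of types in $f(e)$ depends only on the type of $e\in E_k$ and on $\tau_{-k+7}$.

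Let $V$ be a concatenation of at least three words from $\{aba,bab\}$, and put $t=|V|-9$. When $V=\tau_{-k-t}\cdots\tau_{-k+8}$, with $k$ a multiple of $3$, the set of types in $f^t(\beta_{k+t})$ depends only on $V$. Call it $S(V)$. By Lemma 3.4(i), $S(V)\subseteq S(V'V)$ for every $V'\in\{aba,bab\}^*$. Choose $V$ such that $S=S(V)$ has the largest possible cardinality. Then all these inclusions are equalities.

Now let the negative half of $\tau$ be any left-infinite concatenation of the words $abaV$ and $babV$. There is a continuum of such $\tau$. Put $\ell=|V|+3$ and $k_i=9+i\ell$. By the choice of $V$, the edges occurring in the paths $f^t(\beta_{k_i+t})$, $t\ge0$, are exactly the edges of $E_{k_i}$ with type in $S$. So $f^{2\ell}$, from level $k_{i+2}$ to level $k_i$, defines a morphism from $S$ to $S^+$. Only finitely many different morphisms arise.

These morphisms are proper by Lemma 3.4(iii). They are positive by Lemma 3.4(ii): after $|V|+15$ steps the image of any edge contains $\beta_{k_i+|V|-9}$, and the image of this loop at level $k_i$ contains all the types in $S$. The morphism that sends an edge of level $k_2$ to the label of its image under $f^{k_2}$ is also positive and proper. Durand's theorem therefore applies to $Y_\tau$.

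The last assertion follows because there are only countably many morphic sequences. ∎

## 4. Universal gluing over $\{1,16n\}$ for odd $n$.

We now take the periodic sequence $\tau\in\mathcal T$ all of whose blocks are $aba$. The vertices $\tau^{(k)}$ are then
$$\omega=(aab)^\infty,\qquad \sigma\omega=(aba)^\infty,\qquad \sigma^2\omega=(baa)^\infty .$$
Let $e_0$ be the $b$-edge from $\omega$. The path $f^3(e_0)$ starts at $\omega$ and has label
$$\rho_{aab}(b)=(ba^q)^{q/2},$$
so it begins with $e_0$. The paths $f^{3t}(e_0)$ therefore converge to an infinite admissible path $\Pi=f^3(\Pi)$. Let $y$ be its label. All factors of $y$ are smooth.

Our aim is to find two specific elements of $R_{\psi_7}(y)$. We first identify some loops that can be neglected.

**Lemma 4.1** *(i) If $\psi_k(w)=1$, then $\psi_{k+2}(w^2)=1$. In particular, $\psi_8(b^q)=1$.*

*(ii) If $w$ is the label of an admissible loop, then $\psi_7(w^4)=1$.*

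**Proof:** (i) For $|\xi|=k$, the word $\rho_\xi(w^2)=\rho_\xi(w)^2$ has even length and an even number of letters $a$. By (1), it acts trivially on words of length two, and (2) gives the first claim. Starting from $k=0$ and squaring four times gives $\psi_8(b^{16})=1$.

(ii) By Lemma 3.3, $w$ fixes a word of length three, say with first letter $s$. By (1), the numbers $|w|$, $|\rho_s(w)|$ and $|\rho_s(w)|_a$ are even. Swapping the letters shows that $|\rho_{\bar s}(w)|$ and $|\rho_{\bar s}(w)|_a$ are even too. So $\psi_3(w)=1$, and we apply (i) twice. ∎

For finite admissible paths, write $P\sim P'$ if $P'$ is obtained from $P$ by successively inserting or deleting fourth powers of admissible loops. This relation is compatible with concatenation. By Lemma 3.3 it is preserved by $f$. By Lemma 4.1(ii), the labels of equivalent paths have the same image under $\psi_7$.

Let $C$ be the path labelled $baba$ from $\omega$. Its successive vertices begin with $aa$, $ba$, $ab$, $bb$, $aa$, and their other letters do not change. So $C$ is a loop.

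This loop occurs in $\Pi$. Indeed, the second $b$-edge of $\Pi$ starts at $T_b\omega=bab\cdots$, because this vertex has index $0$ and is therefore fixed by $T_a^q$. The image of that edge under $f^3$ is a subpath of $\Pi$ starting at $\omega$. Its label $\rho_{bab}(b)$ begins with $(ba)^{q/2}$. In particular, $C$ is admissible.

**Lemma 4.2** *The loop $f^3(C)$ is equivalent to the loop labelled $a^{8n}$ at $\omega$, and $f^6(C)\sim C^{\,n}$.*

**Proof:** Any admissible path labelled $b^q$ is the fourth power of a loop. The same is true of an admissible path labelled $a^q$ from $\sigma\omega$ or from $\sigma^2\omega$: these two vertices have index $0$, so their $T_a$-cycles have length $4$.

We apply $f$ six times, deleting such subpaths after each step.

| Step | Origin of the new path | Its label | Label after deletion |
|---|---|---|---|
| 1 | $\sigma\omega$ | $\rho_a(baba)=a^q\,b\,a^q\,b$ | $b\,a^q\,b$ |
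| 2 | $\sigma^2\omega$ | $\rho_a(b\,a^q\,b)=a^q(ba)^{8n}b^q$ | $(ba)^{8n}$ |
| 3 | $\omega$ | $\rho_b((ba)^{8n})=(b^qa)^{8n}$ | $a^{8n}$ |
| 4 | $\sigma\omega$ | $\rho_a(a^{8n})=(ab)^{4n}$ | $(ab)^{4n}$ |
| 5 | $\sigma^2\omega$ | $\rho_a((ab)^{4n})=(ab^q)^{4n}$ | $a^{4n}$ |
| 6 | $\omega$ | $\rho_b(a^{4n})=(ba)^{2n}$ | $(baba)^{n}$ |

In steps 1 and 2, the deleted factor $a^q$ is the initial one. Steps 3 and 6 give the two assertions. ∎

**Lemma 4.3** *If $n$ is odd, then $R_{\psi_7}(y)$ contains $\psi_7(baba)$ and $\psi_7(a^8)$.*

**Proof:** Suppose $\Pi=PQ$, where $P$ is a nonempty loop at $\omega$. The label of $f^3(Q)$ is an image under $\rho_b$, so $f^3(Q)$ begins with $e_0$. Hence, in the decomposition
$$\Pi=f^{3t}(P)\,f^{3t}(Q),$$
the second factor begins with the prefix $f^{3t-3}(e_0)$ of $\Pi$. The labels of $f^{3t}(P)$ are thus returns of $y$ whose depths tend to infinity. For large $t$, their images under $\psi_7$ lie in $R_{\psi_7}(y)$, which is therefore a group.

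Choose a nonempty loop $P$ such that $PC$ is a prefix of $\Pi$. Applying the preceding remark to $P$ and to $PC$, we find that the image of the label of $f^{3t}(C)$ lies in $R_{\psi_7}(y)$ for all large $t$.

By Lemma 4.2, the images of the labels of $f^{6t}(C)$ and $f^{6t+3}(C)$ are
$$\psi_7(baba)^{\,n^t}\qquad\hbox{and}\qquad\psi_7(a^8)^{\,n^{t+1}} .$$
In a finite $2$-group, an odd power of an element generates the same cyclic subgroup as the element itself. The lemma follows. ∎

**Theorem 4.4** *Let $n$ be odd. For any two smooth words $u,v$ over $\{1,16n\}$ there is a word $w$ such that $uwv$ is smooth. Equivalently, $X_{16n}$ is topologically transitive.*

**Proof:** Apply $\rho_b$ repeatedly to $a^8$, deleting the factors $b^q$ as they appear. By (2) and Lemma 4.1(i), these deletions do not affect the computation of the action on words of length at most eight. We obtain
$$a^8,\quad (ba)^4,\quad a^4,\quad (ba)^2,\quad a^2,\quad ba,\quad a .$$
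Only the last word has odd length. Therefore
$$b^6\cdot(ba)^4=b^5a\qquad\hbox{and}\qquad b^7\cdot a^8=b^6a . \tag{6}$$

Put $z=\rho_{b^5}(y)$. Its factors are smooth. Given $N$, Lemma 4.3 provides returns $w,w'$ of $y$, of depth $N$, with
$$\psi_7(w)=\psi_7((ba)^4),\qquad\psi_7(w')=\psi_7(a^8).$$
Both fix $b^5$. Since decoding never shortens a word, (2) shows that $\rho_{b^5}(w)$ and $\rho_{b^5}(w')$ are returns of $z$ of depth $N$.

By (6), the first of these returns has odd length. The second has even length and, by (6) and (1), an odd number of letters $a$. So their images under $\pi$ are $(1,0)$ or $(0,1)$, and $(1,1)$. As $N$ is arbitrary, $R_\pi(z)=(\mathbb Z/2\mathbb Z)^2$. We conclude by Proposition 2.3. ∎

For letter frequencies we use Propositions 2.4 and 2.7 of [MWW]. They state that, if $x$ belongs to a primitive morphic subshift of $X_q$, then the orbit closure of $\rho_s(x)$ is again primitive morphic, hence minimal and uniquely ergodic.

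**Corollary 4.5** *Let $n$ be odd. Then $X_{16n}$ contains a uniquely ergodic minimal subshift in every point of which both letters have frequency $1/2$.*

**Proof:** The path $\Pi$ uses finitely many edges, and $f^3$ is a substitution on them. By Lemma 3.4(ii), the image of each edge under $f^{18}$ contains $e_0$. Every edge of $\Pi$ occurs in $f^{3t}(e_0)$ for all large $t$. So this substitution is primitive, and $y$ is the right half of a point of a primitive morphic subshift.

Let $z=\rho_{b^5}(y)$. By the result just quoted, the factors of $\rho_a(z)$ are the words of a uniquely ergodic minimal subshift $Z\subseteq X_q$.

The sequence $z$ has returns of odd length at every depth. So, for every prefix $p$ of $z$, both $\rho_a(p)$ and $\rho_b(p)$ occur in $\rho_a(z)$. Swapping the letters therefore preserves $Z$, and hence its unique invariant measure. This measure gives mass $1/2$ to each letter, and unique ergodicity gives the stated frequencies. ∎

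## 5. Concluding remarks and questions.

Together with [MWW], Theorem 4.4 and Corollary 4.5 show that the Universal Gluing Conjecture and the weak Keane conjecture hold over $\{1,q\}$ whenever $q$ is divisible by $8$ but not by $32$.

When $32$ divides $q$, Theorem 3.5 and Lemma 4.2 remain valid. However, the exponents $n^t$ then become divisible by arbitrarily high powers of $2$. The returns obtained from $C$ eventually have trivial image in $G_7$, and the proof of Lemma 4.3 breaks down. We do not know whether gluing holds for these alphabets.

Proposition 2.3 is valid for $q=2$. To prove the conjecture over $\{1,2\}$, it would thus be enough to find one sequence with smooth factors whose arbitrarily deep returns take two independent values under $\pi$. The towers of Section 3 give no candidate, since their construction requires a run of length $q$ to go around a whole cycle of $T_a$.

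Finally, the linearly recurrent subshifts of Theorem 3.5 all have letter frequencies, and their invariant measures are pairwise different. Do they give uncountably many values for the frequency of the letter $1$?

## References.

[BGNPP] V. Berthé, H. Goulet-Ouellet, C.-F. Nyberg-Brodda, D. Perrin, K. Petersen, Density of group languages in shift spaces, preprint (2024).

[Ch] V. Chvátal, Notes on the Kolakoski sequence, DIMACS Technical Report 93-84 (1993).

[De] F. M. Dekking, What is the long range order in the Kolakoski sequence?, The Mathematics of Long-Range Aperiodic Order, Kluwer (1997), 115–125.

[Du1] F. Durand, Linearly recurrent subshifts have a finite number of non-periodic subshift factors, Ergodic Theory and Dynamical Systems 20 (2000), 1061–1078.

[Du2] F. Durand, Corrigendum and addendum to "Linearly recurrent subshifts have a finite number of non-periodic subshift factors", Ergodic Theory and Dynamical Systems 23 (2003), 663–669.

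[FF] J.-M. Fédou, G. Fici, Automata and differentiable words, Theoretical Computer Science 443 (2012), 46–62.

[Ke] M. S. Keane, Ergodic theory and subshifts of finite type, Ergodic Theory, Symbolic Dynamics and Hyperbolic Spaces, Oxford University Press (1991), 35–70.

[Ko] W. Kolakoski, Problem 5304, American Mathematical Monthly 72 (1965), 674.

[MWW] A. C. Mitchell, J. J. Walton, M. F. Whittaker, The bizarre behaviour of smooth sequences over $\{1,8n\}$, preprint, arXiv:2612.49060.

[O] R. Oldenburger, Exponent trajectories in symbolic dynamics, Transactions of the American Mathematical Society 46 (1939), 453–466.

[R] D. J. S. Robinson, A Course in the Theory of Groups, 2nd edition, Springer (1996).

[Sh] B. Shen, The Kolakoski sequence and related conjectures about orbits, Experimental Mathematics 29 (2020), 54–65.

[S] B. Sing, More Kolakoski sequences, Integers 11B (2011), A14.
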